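# A short proof of the dominance theorem for competing autobidding platforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Perlroth, Schvartzman and Zhao proved that, in an inefficiency-free market with two ROI-constrained advertisers, the second-price auction is dominant for every competing platform if $EC>1$, and the first-price auction is dominant if $EC<1$. Here $E$ is an elasticity and $C$ measures competition between the advertisers. We give a self-contained proof of about half a page. It shows that the platforms divide a fixed sum in proportion to weights, and that each platform's auction format affects only its own weight. The proof treats all format profiles and any number of platforms at once, and it allows the platforms to have unrelated inventories.

## 1. Known results and what is new

The main result of Aggarwal, Perlroth, Schvartzman and Zhao is the following. The terms are defined in Section 2.

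**Theorem A** ([1, Theorems 5.1 and 5.3]). *Consider an inefficiency-free market with two advertisers and $m\ge2$ platforms that have the same inventory and arbitrary positive market shares.*

- *If $EC>1$, the second-price auction (SPA) is dominant for every platform, and all-SPA is the only equilibrium.*
- *If $EC<1$, the same holds for the first-price auction (FPA).*
- *If $EC=1$, all format profiles have the same outcome.*

They deduce that SPA is dominant for several families of mirrored valuations [1, Corollary 5.2 and Appendix C.2]. This contrasts with the single-platform case, where FPA is optimal under uniform bidding [3].

The proof in [1] has three stages.

1. It develops the theory of a bidder's best response: existence, monotone marginal costs, Karush–Kuhn–Tucker conditions, uniqueness, and concavity of the bid landscapes (Section 3 and Appendix A).
2. It solves the four two-platform subgames and compares the entries of the payoff matrix (Appendix C.1).
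3. It reduces $m$ platforms to two by merging, and checks a rational inequality in the market shares (Appendix C.3).

The conference version [2] announces an "auction comparator theorem" for choosing between auction mechanisms. I had access only to part of its abstract, so all comparisons and claims of novelty here are relative to [1]. I know of no other proof of Theorem A.

**What is new.** We replace stage 1 by one differentiation and two small deviations. We replace stages 2 and 3 by the identity

$$R_j=W\cdot\frac{a_j}{a_1+\dots+a_m}$$

for the revenue of platform $j$. Here $W$ is a constant and the weight $a_j$ does not depend on the other platforms' formats, so dominance can be read off. The proof uses no convexity, optimization theorem, equilibrium refinement, payoff matrix or merging. It also removes the assumption that inventories are proportional.

Section 4 is not needed for Theorem A. It shows that the shortcut loses nothing when the theorem is applied. There we verify directly that the required bidding equilibria exist in mirrored markets, and we cover all the valuation families of [1, Appendix C.2] by one tangent-line estimate. The separate results of [1, Sections 4 and 6] are not treated.

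**Credit.** Equalization of marginal costs is a classical principle and is the central idea of [1]. That paper also observes that total revenue is constant, and for proportional inventories the identity above can be derived from its final formulas. Our point is that the identity can be proved first, and directly. Its form is that of a Tullock contest [4]. Section 4 uses the standard view of a constrained bidder as a profit maximizer with rescaled values [5, 6].

## 2. Model and statement

There are $m\ge2$ platforms, each selling a continuum of queries $q\in[0,1]$. Query $q$ on platform $j$ is worth $u_j(q)$ to advertiser 1 and $v_j(q)$ to advertiser 2. These functions are continuous on $[0,1]$, and positive and differentiable on $(0,1)$. The ratio $h_j=u_j/v_j$ is strictly increasing on $(0,1)$ and equals $1$ at a point $q_j\in(0,1)$. Put $c_j=u_j(q_j)=v_j(q_j)$.

First, each platform chooses SPA or FPA, aiming to maximize its revenue. Then each advertiser chooses a nonnegative multiplier for each platform, and bids that multiple of her value on all its queries. The higher bidder wins. She pays her own bid under FPA and the other bid under SPA.

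Each advertiser maximizes her total value subject to the *ROI constraint* that her total payment is at most her total value. Both totals are taken over all platforms. In a *bidding equilibrium*, each advertiser's multipliers solve this problem given the other's. As in [1, Section 2], ROI targets are normalized to $1$ and advertisers choose their multipliers directly.

A bidding equilibrium is *efficient* if almost every query goes to the advertiser who values it more. The market is *inefficiency-free* if every format profile is followed by an efficient bidding equilibrium.

Define

$$W_j=\int_0^1\max(u_j,v_j),\qquad L_j=\int_0^1\min(u_j,v_j),\qquad W=\sum_jW_j .$$

The *competition* on platform $j$ is $C_j=L_j/W_j$. The advertisers' *elasticities* are

$$E_{1j}=1+\frac{h_j'(q_j)}{c_j}\int_{q_j}^1u_j,\qquad E_{2j}=1+\frac{h_j'(q_j)}{c_j}\int_0^{q_j}v_j .$$

**Theorem 1.** *In an inefficiency-free market, $E_{1j}=E_{2j}=:E_j$ for every $j$. In every format profile, platform $j$ earns*

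$$R_j=W\cdot\frac{a_j}{a_1+\dots+a_m},\qquad\text{where}\qquad a_j=\begin{cases}L_j&\text{if $j$ uses SPA},\\ W_j/E_j&\text{if $j$ uses FPA}.\end{cases}\tag{1}$$

*Hence SPA is strictly dominant for platform $j$ if $E_jC_j>1$, and FPA is strictly dominant if $E_jC_j<1$. If $E_jC_j=1$, its choice does not affect the allocation, any platform's revenue, or either advertiser's total payment.*

**Theorem A is a special case.** In [1], $u_j=\gamma_ju$ and $v_j=\gamma_jv$, where $\gamma_j$ is the market share, $u$ is strictly increasing and $v$ is strictly decreasing. The factor $\gamma_j$ cancels from $E_j$ and $C_j$. At the crossing point we have $h_j'=|u'/u|+|v'/v|$, so $E_j$ and $C_j$ are exactly the quantities $E$ and $C$ of [1], written there as $\mathcal E$ and $\mathcal C^{\mathcal A}$. Finally, a profile of strictly dominant strategies is the only Nash equilibrium, pure or mixed.

## 3. Proof of Theorem 1

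Fix a format profile and its efficient bidding equilibrium. The advertisers do not both bid zero on a platform, since one of them could then gain a fixed amount of value at arbitrarily small cost. So efficiency forces the bids on platform $j$ to cross at $q_j$, where the values agree. Hence both advertisers use the same multiplier $\mu_j>0$ on platform $j$.

For any $t\in(0,1)$, advertiser 2 can win the queries $q<t$ on platform $j$ by using the multiplier $\mu_jh_j(t)$. Her value there, her payment under SPA, and her payment under FPA are respectively

$$\int_0^tv_j,\qquad \mu_j\int_0^tu_j,\qquad \mu_jh_j(t)\int_0^tv_j .$$

At $t=q_j$ these have derivatives $c_j$, $\mu_jc_j$ and $\mu_jE_{2j}c_j$. Since $c_j>0$, she can change her value on platform $j$ by any small amount $\delta$ of either sign. Her payment then changes by $p_j\delta+o(\delta)$, where

$$p_j=\mu_j\ \text{ under SPA},\qquad p_j=\mu_jE_{2j}\ \text{ under FPA}.$$

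Two facts follow.

**(a) Her total payment equals her total value.** Otherwise she could buy slightly more value and still satisfy her constraint.

**(b) All the $p_j$ equal one number $\lambda$.** Suppose $p_j<p_k$. Let her gain value $p_k\varepsilon$ on platform $j$ and give up value $p_j\varepsilon$ on platform $k$. Her total value rises by $(p_k-p_j)\varepsilon$, while her total payment changes by only $o(\varepsilon)$. For small $\varepsilon>0$ this is a feasible improvement, a contradiction.

The same argument applies to advertiser 1, who wins the queries $q>t$ with the multiplier $\mu_j/h_j(t)$, and it gives (a) and (b) with $E_{1j}$ in place of $E_{2j}$. In a profile where $j$ uses FPA and another platform $k$ uses SPA, (b) for both advertisers gives $\mu_jE_{1j}=\mu_k=\mu_jE_{2j}$. Thus $E_{1j}=E_{2j}$.

In any profile, platform $j$ earns $\mu_jL_j=\lambda L_j$ if it uses SPA, and $\mu_jW_j=\lambda W_j/E_j$ if it uses FPA. That is, $R_j=\lambda a_j$. By (a) and efficiency, $\sum_jR_j=W$. Therefore $\lambda=W/\sum_ka_k$, which proves (1).

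Once the other platforms' formats are fixed, $\sum_{k\ne j}a_k$ is a positive constant. So (1) is strictly increasing in $a_j$, and platform $j$ strictly prefers the format with the larger weight. The ratio of its SPA weight to its FPA weight is $L_jE_j/W_j=E_jC_j$. If this ratio is $1$, a switch changes no weight and hence no revenue. The allocation is always the efficient one, and by (a) it determines each advertiser's total payment. ∎

## 4. Markets to which the theorem applies

Call a market *mirrored* if, for every $j$, the function $u_j$ is strictly increasing and $v_j(q)=u_j(1-q)$. By symmetry, $q_j=\frac12$ and $E_{1j}=E_{2j}$, so the weights in (1) are defined. As in [1], convexity of $h_j$ ensures that equilibria exist.

**Proposition 2.** *Consider a mirrored market in which every $h_j$ is convex, and fix a format profile. Put $\lambda=W/\sum_ka_k$. Let both advertisers use the multiplier $\lambda$ on each SPA platform and $\lambda/E_j$ on each FPA platform $j$. This is an efficient bidding equilibrium, and each advertiser's strategy is her unique best response.*

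*Proof.* Equal positive multipliers give the efficient allocation. Total revenue is $\sum_j\lambda a_j=W$. By symmetry each advertiser receives value $W/2$ and pays $W/2$, so both constraints hold with equality. Since $h_j$ is convex and strictly increasing, $h_j'(\frac12)>0$ and so $E_j>1$. Also $L_j<W_j$. Thus $a_j<W_j$ under either format, and $\lambda>1$.

By symmetry it suffices to consider advertiser 2. We claim that, on each platform, her proposed multiplier uniquely maximizes

$$\Phi=\lambda\cdot\text{value}-\text{payment}.$$

Summing the claim over the platforms shows that every deviation has $\Delta\text{payment}>\lambda\,\Delta\text{value}$. If $\Delta\text{value}\ge0$, then $\Delta\text{payment}>\Delta\text{value}$, which violates her constraint. So the claim proves the proposition.

To prove the claim, fix a platform and drop its index. If she scales her proposed multiplier by $x\ge0$, she wins the queries with $h(q)<x$. These form an interval from $0$ to some $t\in[0,1]$, and $t=\frac12$ exactly when $x=1$.

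Under SPA, $\Phi=\lambda\int_0^t(v-u)$, which is uniquely maximized at $t=\frac12$.

Under FPA, $\Phi=\frac{\lambda}{E}(E-x)\int_0^tv$. This is positive at $x=1$, so we may assume $x<E$ and $t>0$. Put $d=h'(\frac12)$ and $s=d\,(t-\frac12)$. The function $h$ is convex, and $\int_0^tv$ is concave in $t$ because $v$ is decreasing. Their tangents at $\frac12$ give

$$x\ge\sup_{q<t}h(q)\ge1+s,\qquad \int_0^tv\le\int_0^{1/2}v+c\,(t-\tfrac12)=\frac cd\,(E-1+s).$$

Hence

$$(E-x)\int_0^tv\ \le\ \frac cd\,(E-1-s)(E-1+s)=\frac cd\,\big((E-1)^2-s^2\big).$$

Equality holds at $x=1$, where $s=0$. Every other $x$ has $s\ne0$, so the claim follows. ∎

This equilibrium satisfies the three refinements of [1, Assumption 2.2]. A unique best response is not weakly dominated, mirrored advertisers bid alike, and identical platforms with the same format receive identical bids.

It is also the only equilibrium satisfying them. As noted in Section 3, the advertisers never both bid zero, so an equilibrium in which they bid alike is efficient. Section 3 then determines its multipliers. These markets are therefore inefficiency-free in the sense of [1].

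**Corollary 3.** *Consider a mirrored market in which each $u_j$ is convex and satisfies at least one of the following:*

1. *$u_j(0)=0$ and $h_j$ is convex;*
2. *$1/u_j$ is convex on $(0,1)$.*

*Then the market is inefficiency-free, and SPA is strictly dominant for every platform.*

*Proof.* In case 2, $h_j(q)=u_j(q)\cdot\frac1{u_j(1-q)}$ is a product of two positive, increasing, convex functions, so it is convex. Proposition 2 therefore applies, and it remains to show that $E_jC_j>1$.

Both $E_j$ and $C_j$ are invariant under scaling of $u_j$, so normalize $u_j(\frac12)=1$ and put $b=u_j'(\frac12)>0$. Then $h_j'(\frac12)=2b$ and $E_j=1+bW_j$, so

$$E_jC_j=L_j\Big(b+\frac1{W_j}\Big).$$

Since $u_j$ is nonnegative and lies above its tangent at $\frac12$,

$$L_j=2\int_0^{1/2}u_j\ \ge\ 2\int_0^{1/2}\max(0,\,1-bz)\,dz .$$

If $b\ge2$, this gives $L_j\ge1/b$, and so $E_jC_j>1$.

If $b<2$, it gives $L_j\ge1-b/4$. Moreover $u_j(0)\ge1-b/2>0$, so we are in case 2. The tangent to $1/u_j$ at $\frac12$ gives $1/u_j\ge1-b/2$ on $(0,1)$, and hence $1/W_j\ge1-b/2$. Therefore

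$$E_jC_j\ge\Big(1-\frac b4\Big)\Big(1+\frac b2\Big)=1+\frac{b(2-b)}8>1.\qquad∎$$

Case 1 covers the polynomials of [1, Appendix C.2], which have nonnegative coefficients, no constant term and convex $h$. Case 2 covers the remaining families there: the monomials $q^\alpha$ with $\alpha\ge1$, the nonnegative strictly increasing affine functions, and $e^{\alpha q}-1$ with $\alpha>0$. For the last of these, the reciprocal $\sum_{k\ge1}e^{-k\alpha q}$ is convex.

**Remark (the meaning of $EC$).** Divide $\Phi$ by $\lambda$ in the proof of Proposition 2. This shows that the multipliers $1$ under SPA and $1/E_j$ under FPA are equilibria for *profit-maximizing* uniform bidders on platform $j$ alone. The resulting revenues are exactly the weights $L_j$ and $W_j/E_j$. In these markets, a platform competing for ROI-constrained advertisers therefore ranks the two formats as a lone platform facing profit maximizers would. This explains why neither its market share nor the number of its rivals matters.
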